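\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumitem,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremintro*}{Theorem}
\newtheorem*{propintro*}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AU}{\operatorname{AU}}
\newcommand{\layer}{\operatorname{layer}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\LL}{\mathcal L}

\title[Universal forms and arbitrary residue fields]{Universal quadratic forms over semi-global fields\\ with arbitrary residue field of characteristic not two}
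\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a one-variable function field over a complete discretely valued field whose residue field $k$ has characteristic $\ne 2$. With no further hypothesis on $k$, we determine the set of dimensions of anisotropic universal quadratic forms over $F$ in terms of function fields of curves over $k$. Cassady computed this set when the strong $m$- and $u$-invariants of $k$ are equal and finite. We show that the formula obtained in that case fails for general $k$. We also remove the hypothesis from the computation of the strong $m$-invariant, and from that of the $m$-invariant of curves of finite layer over higher local fields.
\end{abstract}
\maketitle

\section*{Introduction}

A quadratic form over a field $E$ is \emph{universal} if every non-zero element of $E$ occurs among its values. Binary forms over finite fields and quaternary forms over $p$-adic fields are classical examples. Isotropic forms are always universal, and one writes $\AU(E)$ for the set of dimensions of the universal forms that are anisotropic. If the $u$-invariant $u(E)$ is finite, it is the largest element of $\AU(E)$. The smallest element is the \emph{$m$-invariant} $m(E)$ of Gesqui\`ere and Van Geel \cite{GVG}, with $m(E)=\infty$ if $\AU(E)$ is empty. Its possible values have recently been studied in \cite{Cas25, CM}.

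Let $K$ be a complete discretely valued field with residue field $k$ of characteristic $\ne2$, and let $F$ be a \emph{semi-global field} over $K$, that is, a one-variable function field over $K$. Harbater, Hartmann, and Krashen bounded $u(F)$ by proving that the strong $u$-invariant satisfies $u_s(K)=2u_s(k)$ for every such $k$ \cite[Theorem~4.10]{HHK09}. This has since been extended to henselian valuations \cite{BDM}. The set $\AU(F)$ was first studied by Cassady \cite{Cas23}. Take a regular model of $F$ with closed fiber $X$, and let $\eta_1,\dots,\eta_s$ be the generic points of $X$. Put $\Delta=\varnothing$ if the reduction graph of the model is a tree, and $\Delta=\{2\}$ otherwise. For any field $E$, put
\[
\AU_2(E)=\{r_1+r_2\mid r_1,r_2\in\AU(E)\}.
\]
Cassady's main theorem \cite[Theorem~5.16]{Cas23} states that
\begin{equation}\label{old}
\AU(F)=\Delta\cup\bigcup_{i=1}^s\AU_2(\kappa(\eta_i)),
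\end{equation}
provided that $m_s(k)=u_s(k)<\infty$, where $m_s$ is the strong $m$-invariant.

This hypothesis forces $\AU(\ell)$ and $\AU(\ell(t))$ to be singletons for all finite extensions $\ell/k$. It excludes every formally real field, as well as fields such as $\Q_p(x)$ for odd $p$ \cite[Example~4.4]{Cas23}. For general $k$, the recent local-global principle of Becher, Grimm, and Gupta \cite{BGG} for residually transcendental valuations restricts the possible elements of $\AU(F)$. It does not say which of them occur. In this paper we give an exact formula that holds for every $k$.

\textbf{Main results and structure.} Section~\ref{background} fixes notation and states the results we quote, and Section~\ref{preliminaries} treats universal forms over a one-variable function field $E/k$. There we define $\Sigma(E)\subseteq\AU_2(E)$ to be the set of sums $\dim q_1+\dim q_2$, where $q_1,q_2$ are anisotropic universal forms over $E$ and, at each place of $E/k$, at least one of the two becomes isotropic over the completion. Our main result is proved in Section~\ref{main section}.

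\begin{theoremintro*}[\ref{main}]
Let $k$ be any field of characteristic $\ne2$, and let $\LL$ be the set of finite extensions $\ell/k$ with $X(\ell)\ne\varnothing$. Then
\[
\AU(F)=\Delta\cup\bigcup_{i=1}^s\Sigma(\kappa(\eta_i))\cup\bigcup_{\ell\in\LL}\AU_2(\ell(t)).
\]
\end{theoremintro*}

As in \cite{Cas23}, we produce universal forms over $F$ by lifting forms from one component of a closed fiber so that they are isotropic everywhere else. Here we contract all other components and patch over the resulting normal model. This allows the two residue forms to provide the isotropy at different points, and it needs no information about $k$.

In Section~\ref{sums} we examine when $\Sigma$ can be replaced by $\AU_2$.

\begin{theoremintro*}[\ref{full sums}]
Replacing each $\Sigma(\kappa(\eta_i))$ by $\AU_2(\kappa(\eta_i))$ in the formula above adds no integer less than $10$. It adds nothing if every $\kappa(\eta_i)$ is rational over a finite extension of $k$. It also adds nothing if $k$ is real closed, a local or global field, finitely generated over $\C$, or complete discretely valued of residue characteristic $\ne2$, or if $m_s(k)=u_s(k)<\infty$.
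\end{theoremintro*}

We do not know whether this replacement is possible for all $k$ (see Remark~\ref{open}). The terms indexed by $\LL$ cannot be omitted: Proposition~\ref{counterexample} gives a conic for which the right side of \eqref{old} is empty and yet $8\in\AU(F)$.

Section~\ref{strong} concerns the strong $m$-invariant. Let $\widetilde m_s$ be the version of $m_s$ that, like $u_s$, is allowed to be a half-integer, so that $m_s=\lfloor\widetilde m_s\rfloor$. The following was proved in \cite[Theorem~4.10]{Cas23} under the assumption $m_s(k)=u_s(k)$.

\begin{theoremintro*}[\ref{strong m}]
For every $k$ of characteristic $\neq 2$ we have $m_s(K)=\widetilde m_s(K)=2\widetilde m_s(k)$.
\end{theoremintro*}

In Section~\ref{higher} we turn to $n$-local fields. There we answer, in characteristic $\ne 2$, the question of whether the layer of $F$ is always well defined, which is raised after \cite[Definition~6.6]{Cas23}.

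\begin{propintro*}[\ref{layers}]
Let $F$ be a semi-global field over an $n$-local field over any field of characteristic $\ne2$. Then $\layer(F)$ does not depend on the choice of models. If it is finite, then $m(F)=2^{\layer(F)}$.
\end{propintro*}

\section{Background and Notation}\label{background}

Fields have characteristic $\ne2$ and quadratic forms are regular. Our general reference is \cite{Lam}. The form of dimension $0$ counts as anisotropic and not universal. A form $q$ represents a non-zero element $c$ exactly when $q\perp\langle-c\rangle$ is isotropic.

Let $v$ be a discrete valuation on a field $E$, with uniformizer $\pi$, completion $E_v$, and residue field $\kappa(v)$ of characteristic $\ne2$. Any form $q$ over $E$ can be written as $\tilde a\perp\pi\tilde b$, where $\tilde a,\tilde b$ are diagonal with unit entries. Their reductions $a,b$ are the \emph{residue forms} of $q$. Changing $\pi$ multiplies $b$ by a scalar. By Springer's Theorem \cite[Proposition~VI.1.9]{Lam}, $q$ is anisotropic over $E_v$ if and only if $a$ and $b$ are anisotropic over $\kappa(v)$. A \emph{place} of a one-variable function field $E/k$ is a discrete valuation on $E$ that is trivial on $k$.

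The invariant $u_s(k)$ is the least real number $n$ such that $u(\ell)\le n$ for all finite extensions $\ell/k$ and $u(E)\le 2n$ for all one-variable function fields $E/k$ \cite{HHK09}. The invariant $m_s(k)$ is the greatest integer $n$ such that $m(\ell)\ge n$ and $m(\ell(t))\ge2n$ for all finite extensions $\ell/k$ \cite{Cas23}. Both may be $\infty$.

\begin{notation}\label{models}
Throughout, $T$ is a complete discrete valuation ring with fraction field $K$ and residue field $k$ of characteristic $\ne2$, and $F$ is a one-variable function field over $K$. A \emph{model} of $F$ is an integral flat projective $T$-curve with function field $F$.

Let $\Y$ be a normal model with closed fiber $Y$. For a point $P\in Y$, closed or not, let $R_P$ be its local ring on $\Y$, and let $F_P$ be the fraction field of the completion $\widehat R_P$. A \emph{branch} at a closed point $P$ is a height one prime $\wp$ of $\widehat R_P$ containing the maximal ideal of $T$. It defines a discrete valuation on $F_P$, with completion $F_\wp$.

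If $Y$ is irreducible and $U\subsetneq Y$ is non-empty and open, consider the ring of elements of $F$ that are regular along $U$. We let $F_U$ be the fraction field of its completion with respect to the maximal ideal of $T$. Then $F_U\subseteq F_Q$ for all $Q\in U$, and $F_U\subseteq F_\wp$ for every branch $\wp$ at a point of $Y\setminus U$; see \cite[Sections~3 and~5]{HHK15}.
\end{notation}

We need two results of Harbater, Hartmann, and Krashen. The reduction graph is defined in \cite[Section~6]{HHK15}.

\begin{theorem}[{\cite[Theorem~9.3, Corollaries~7.8 and~9.7]{HHK15}}]\label{lgp}
Let $\Y$ be a normal model of $F$ with closed fiber $Y$.
\begin{enumerate}[label=(\alph*)]
\item A form of dimension $\ge3$ over $F$ that is isotropic over $F_P$ for all $P\in Y$ is isotropic over $F$.
\item Suppose $\Y$ is regular. Then (a) holds for all binary forms if and only if the reduction graph of $\Y$ is a tree. This condition is the same for all regular models.
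\end{enumerate}
\end{theorem}

The second result is patching for torsors under orthogonal groups, which builds on \cite{HH}. We state only the case that we use.

\begin{theorem}[{\cite[Theorem~2.3 and Corollary~3.4]{HHK15}}]\label{patching}
Let $\Y$ be a normal model of $F$ with irreducible closed fiber $Y$. Let $\mathcal P\subset Y$ be a non-empty finite set of closed points, and let $U=Y\setminus\mathcal P$. Suppose we are given a form $q_U$ over $F_U$ and forms $q_P$ over $F_P$ for $P\in\mathcal P$, such that $q_U\simeq q_P$ over $F_\wp$ for every branch $\wp$ at $P$. Then some form over $F$ induces $q_U$ and all the $q_P$.
\end{theorem}

We also use the following facts about a regular model.
\begin{itemize}
\item Its blow-up at a closed point $P$ is a regular model, with exceptional divisor $\PP^1_{\kappa(P)}$.
\item Finitely many such blow-ups turn the support of any given divisor into a strict normal crossings divisor \cite[Tag~0BIC]{Stacks}.
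\item Since $T$ is henselian, any proper subset of the components of the closed fiber can be contracted, and the result is a normal model \cite[Theorem~8.3.36]{Liu}.
\end{itemize}
We call a valuation $v$ on $F$ \emph{vertical} if it is defined by a component of the closed fiber of some regular model. In that case $\kappa(v)$ is a one-variable function field over $k$.

\section{Preliminaries}\label{preliminaries}

Our first lemma is \cite[Lemmas~2.6 and~2.9]{Cas23}. We recall its short proof.

\begin{lemma}\label{residues}
Let $v$ be a discrete valuation on a field $E$, of residue characteristic $\ne 2$, and let $q$ be a form over $E$.
\begin{enumerate}[label=(\alph*)]
\item If $q$ is universal over $E$, then it is universal over $E_v$.
\item The form $q$ is anisotropic and universal over $E_v$ if and only if both residue forms are anisotropic and universal over $\kappa(v)$.
\end{enumerate}
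\end{lemma}

\begin{proof}
Every square class of $E_v$ contains an element of $E$, which gives (a). For (b), apply Springer's Theorem to $q$ and to the forms $q\perp\langle-u\rangle$ and $q\perp\langle-\pi u\rangle$, where $u$ runs through the units.
\end{proof}

\begin{defin}\label{Sigma}
Let $E/k$ be a one-variable function field. For a form $q$ over $E$, let $S(q)$ be the set of places $z$ of $E/k$ such that $q$ is anisotropic over $E_z$. We put
\[
\Sigma(E)=\{\dim q_1+\dim q_2\mid q_1,q_2\text{ anisotropic and universal over }E,\ S(q_1)\cap S(q_2)=\varnothing\}.
\]
\end{defin}

\begin{lemma}\label{good places}
Let $q$ be a universal diagonal form over a one-variable function field $E/k$. If the entries of $q$ are units at a place $z$, then the reduction of $q$ is isotropic over $\kappa(z)$. In particular, $S(q)$ is finite and $\dim q\ge2$.
\end{lemma}

\begin{proof}
The second residue form at $z$ has dimension $0$, so it is not universal. By Lemma~\ref{residues}, $q$ is isotropic over $E_z$. Hence the first residue form is isotropic. This applies to all but finitely many places.
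\end{proof}

On a projective line, the disjointness required in Definition~\ref{Sigma} can always be arranged.

\begin{lemma}\label{line}
For every field $\ell$, the function field $\ell(t)/\ell$ satisfies $\Sigma(\ell(t))=\AU_2(\ell(t))$.
\end{lemma}

\begin{proof}
Suppose first that $\ell$ is infinite, and let $q_1,q_2$ be anisotropic and universal over $\ell(t)$. The sets $S(q_1)$ and $S(q_2)$ are finite, so after a change of coordinate neither contains $\infty$. For all but finitely many $c\in\ell$, the automorphism $t\mapsto t+c$ carries $S(q_2)$ to a set disjoint from $S(q_1)$. It carries $q_2$ to an anisotropic universal form of the same dimension. Thus $\dim q_1+\dim q_2\in\Sigma(\ell(t))$.

Now suppose that $\ell$ is finite. By the Hasse--Minkowski Theorem, an anisotropic universal form $q$ over $\ell(t)$ has $S(q)\ne\varnothing$. Finite fields have $\AU=\{2\}$, so $\dim q=4$ by Lemma~\ref{residues}. It remains to show that $8\in\Sigma(\ell(t))$. Take a non-square $e\in\ell$ and put
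\[
q_1=\langle1,-e\rangle\otimes\langle1,t\rangle,\qquad q_2=\langle1,-e\rangle\otimes\langle1,t^2-1\rangle.
\]
Springer's Theorem gives $S(q_1)=\{0,\infty\}$ and $S(q_2)=\{1,-1\}$. So both forms are anisotropic, and they are universal because $u(\ell(t))=4$.
\end{proof}

The next lemma supplies universal forms over $\ell(t)$. We count $\langle1\rangle$ as a Pfister form.

\begin{lemma}\label{pfister}
Let $\rho$ be an anisotropic Pfister form over a field $\ell$ that is universal over every finite extension of $\ell$. Then $\rho\otimes\langle1,t\rangle$ is anisotropic and universal over $\ell(t)$.
\end{lemma}

\begin{proof}
Anisotropy follows from Springer's Theorem at $t=0$. The non-zero values of a Pfister form are similarity factors, so $\theta\rho\simeq\rho$ for every non-zero element $\theta$ of a finite extension $\ell'/\ell$. Hence $\rho\otimes\psi$ is hyperbolic for every form $\psi$ of even dimension over $\ell'$.

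Let $g\in\ell(t)^\times$. The form $\langle1,t,-g,-tg\rangle$ has square determinant, so its residue forms at every place have even dimension. Therefore all first and second residues of $\Phi=\rho\otimes\langle1,t,-g,-tg\rangle$ vanish in the Witt groups of the residue fields. By Milnor's exact sequence \cite[Theorem~IX.3.1]{Lam}, the class of $\Phi$ comes from $W(\ell)$. It then equals its first residue at $t=0$, which is zero. Thus $g$ is a similarity factor of $\rho\otimes\langle1,t\rangle$. As this form represents $1$, it represents $g$.
\end{proof}

\section{Dimensions of anisotropic universal forms over a semi-global field}\label{main section}

In this section we prove the main theorem. For a form $q$ over $F$, the set $S(q)$ refers to the places of $F/K$.

\begin{lemma}\label{horizontal}
Let $\Y$ be a normal model of $F$. If a form $q$ over $F$ is isotropic over $F_P$ for every closed point $P$ of $\Y$, then $S(q)=\varnothing$.
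\end{lemma}

\begin{proof}
A place $z$ of $F/K$ is a closed point of the generic fiber. Its closure in $\Y$ is integral and finite over $T$. So this closure is the spectrum of a complete local ring $R_P/\mathfrak p$, where $P$ is its closed point and $\mathfrak p\subset R_P$ is the prime of $z$. It follows that $\widehat R_P/\mathfrak p\widehat R_P=R_P/\mathfrak p$. The localization of $\widehat R_P$ at the prime $\mathfrak p\widehat R_P$ is therefore a discrete valuation ring with the same uniformizer and residue field as $(R_P)_{\mathfrak p}$. Hence $F_P$ embeds in $F_z$ over $F$, and $z\notin S(q)$.
\end{proof}

The following lifting result plays the role of \cite[Propositions~5.14 and~5.15]{Cas23}.

\begin{prop}\label{lifting}
Let $v$ be a vertical valuation on $F$, and let $r\in\Sigma(\kappa(v))$. Then there is an anisotropic universal form $q$ over $F$ with $\dim q=r$ and $S(q)=\varnothing$.
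\end{prop}

\begin{proof}
Choose anisotropic universal diagonal forms $q_1,q_2$ over $\kappa(v)$ with $\dim q_1+\dim q_2=r$ and $S(q_1)\cap S(q_2)=\varnothing$. Lift their entries to units at $v$, obtaining forms $\tilde q_1,\tilde q_2$ over $F$. Let $\pi$ be a uniformizer for $v$, and put
\[
\varphi=\tilde q_1\perp\pi\tilde q_2.
\]
By Lemma~\ref{residues}(b), $\varphi$ is anisotropic and universal over $F_v$.

Take a regular model on which $v$ is defined by a component of the closed fiber, and contract the other components. We obtain a normal model $\Y$ whose closed fiber $Y$ is irreducible, with generic point $\eta$ satisfying $F_\eta=F_v$. The divisors of the entries of $\tilde q_1$ do not contain $Y$, so they meet it in finitely many points. Let $\mathcal P\subset Y$ be a non-empty finite set of closed points containing these points and the non-regular points of $Y^{\mathrm{red}}$. Put $U=Y\setminus\mathcal P$.

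Let $Q\in U$ be a closed point. The entries of $\tilde q_1$ are units in $R_Q$, and $Q$ defines a place of $\kappa(v)/k$ with residue field $\kappa(Q)$. By Lemma~\ref{good places}, the reduction of $\tilde q_1$ is isotropic over $\kappa(Q)$. By Hensel's Lemma in $\widehat R_Q$, the form $\tilde q_1$ is isotropic over $F_Q$, and so is $\varphi$.

Now let $P\in\mathcal P$, and let $A$ be the local ring of $Y^{\mathrm{red}}$ at $P$. The branches at $P$ correspond to the minimal primes of $\widehat A$, and they lie over $\eta$. Since the normalization of $A$ is finite over $A$, we have
\[
\widehat A\otimes_A\kappa(v)=\prod_z\kappa(v)_z,
\]
where $z$ runs through the places of $\kappa(v)/k$ centered at $P$. Thus, for a branch $\wp$ at $P$, the residue field of $F_\wp$ is one of the completions $\kappa(v)_z$. The entries of $\tilde q_1$ and $\tilde q_2$ are units at $\wp$, and at least one of $q_1,q_2$ is isotropic over $\kappa(v)_z$. Therefore $\varphi$ is isotropic over $F_\wp$, and we can write
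\[
\varphi\simeq\langle1,-1\rangle\perp\psi_\wp\quad\text{over }F_\wp,
\]
with $\psi_\wp$ diagonal of dimension $r-2$.

The branches at $P$ define finitely many inequivalent discrete valuations on $F_P$, and the squares are open in each $F_\wp^\times$. Applying weak approximation entry by entry, we find a form $\psi_P$ over $F_P$ that is isometric to $\psi_\wp$ over $F_\wp$ for every branch $\wp$ at $P$. Put $q_P=\langle1,-1\rangle\perp\psi_P$.

By Theorem~\ref{patching}, there is a form $q$ over $F$ that is isometric to $\varphi$ over $F_U$ and to $q_P$ over $F_P$ for all $P\in\mathcal P$. Then $q\simeq\varphi$ over $F_Q$ for all $Q\in U$, including $Q=\eta$. So $q$ is isotropic at every closed point of $Y$, and it is anisotropic and universal over $F_\eta$. In particular $q$ is anisotropic over $F$, and $S(q)=\varnothing$ by Lemma~\ref{horizontal}.

Finally, let $c\in F^\times$. The form $q\perp\langle-c\rangle$ has dimension at least $5$ and is isotropic over $F_Q$ for all $Q\in Y$. By Theorem~\ref{lgp}(a) it is isotropic over $F$. Hence $q$ is universal.
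\end{proof}

For the converse, we show that an anisotropic universal form yields either a pair as in Definition~\ref{Sigma} or a pair of forms on a projective line. Reducing to monomial entries on a normal crossings model is a standard step; compare \cite{HHK09, Cas23, BGG}.

\begin{notation}\label{fixed model}
Let $\X$ be a regular model of $F$ with closed fiber $X$, and let $\eta_1,\dots,\eta_s$ be the generic points of $X$. Let $\LL$ be the set of finite extensions $\ell/k$ with $X(\ell)\ne\varnothing$. Let $\Delta=\varnothing$ if the reduction graph of $\X$ is a tree, and let $\Delta=\{2\}$ otherwise.
\end{notation}

\begin{prop}\label{converse}
Let $q$ be a universal diagonal form over $F$. Let $\X'\to\X$ be a sequence of blow-ups at closed points such that the closed fiber $X'$ and the divisors of the entries of $q$ are supported on a strict normal crossings divisor. Suppose that $q$ is anisotropic over $F_P$ for some $P\in X'$. Then $\dim q$ lies in $\Sigma(\kappa(\eta_i))$ for some $i$, or in $\AU_2(\ell(t))$ for some $\ell\in\LL$.
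\end{prop}

\begin{proof}
At each closed point $P\in X'$ there are regular parameters $x,y$ such that the normal crossings divisor is locally contained in $\{xy=0\}$. Every entry of $q$ is then a unit of $R_P$ times a monomial in $x$ and $y$. Grouping the entries gives
\begin{equation}\label{four}
q\simeq\tilde a\perp x\tilde b\perp y\tilde c\perp xy\tilde d,
\end{equation}
where $\tilde a,\tilde b,\tilde c,\tilde d$ have entries in $R_P^\times$. Let $a,b,c,d$ be their reductions over $\kappa(P)$.

Suppose first that all four reductions are anisotropic for some $P$ and some such $x,y$. Put $\ell=\kappa(P)$, which belongs to $\LL$. Let $v$ be the valuation given by the exceptional divisor of the blow-up at $P$. Then $v(x)=v(y)=1$ and $\kappa(v)=\ell(t)$, where $t$ is the residue of $y/x$. With respect to the uniformizer $x$, the residue forms of $q$ at $v$ are
\[
a\perp td\qquad\text{and}\qquad b\perp tc.
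\]
Both are anisotropic, by Springer's Theorem at $t=0$. So $q$ is anisotropic over $F_v$, and by Lemma~\ref{residues} both residue forms are universal. Hence $\dim q\in\AU_2(\ell(t))$.

Suppose now that, for every $P$ and all such $x,y$, one of $a,b,c,d$ is isotropic. By Hensel's Lemma, $q$ is isotropic over $F_P$ for all closed points $P$. So $q$ is anisotropic over $F_\xi$, where $\xi$ is the generic point of some component $C$ of $X'$. By Lemma~\ref{residues}, its residue forms $q_1,q_2$ at $\xi$ are anisotropic and universal over $\kappa(\xi)$.

The reduced curve $C$ is regular and projective, so the places of $\kappa(\xi)/k$ are its closed points. At such a point $P$, choose the parameters in \eqref{four} so that $x$ is a local equation of $C$. Then $y$ restricts to a uniformizer on $C$ at $P$. Up to order and scalars, the residue forms of $q_1$ at this place are $a,c$, and those of $q_2$ are $b,d$. One of these four is isotropic, so $P\notin S(q_1)\cap S(q_2)$. This shows that $\dim q\in\Sigma(\kappa(\xi))$.

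The curve $C$ is the strict transform either of a component of $X$ or of an exceptional divisor. So $\kappa(\xi)$ is either some $\kappa(\eta_i)$, or $\ell(t)$ for some $\ell\in\LL$. The claim follows in both cases.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be a complete discrete valuation ring with any residue field $k$ of characteristic $\ne2$, and let $F$ be a one-variable function field over its fraction field. With Notation~\ref{fixed model},
\[
\AU(F)=\Delta\cup\bigcup_{i=1}^s\Sigma(\kappa(\eta_i))\cup\bigcup_{\ell\in\LL}\AU_2(\ell(t)).
\]
Moreover, every element of $\AU(F)$ is the dimension of an anisotropic universal form $q$ over $F$ with $S(q)=\varnothing$.
\end{theorem}

\begin{proof}
Let $q$ be anisotropic and universal over $F$, so that $\dim q\ge2$. Diagonalize $q$ and choose $\X'$ as in Proposition~\ref{converse}. If $q$ is anisotropic over $F_P$ for some $P\in X'$, that proposition shows that $\dim q$ lies in the right side. Otherwise, Theorem~\ref{lgp} shows that $\dim q=2$ and that the reduction graph of $\X$ is not a tree, so $\dim q\in\Delta$.

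It remains to realize each element of the right side by an anisotropic universal form $q$ with $S(q)=\varnothing$. If $\Delta=\{2\}$, Theorem~\ref{lgp}(b) gives an anisotropic binary form $q$ that is isotropic over $F_P$ for all $P\in X$. As observed in \cite[Lemma~3.6]{Cas23}, it is universal, by Theorem~\ref{lgp}(a) applied to the forms $q\perp\langle-c\rangle$. Lemma~\ref{horizontal} gives $S(q)=\varnothing$. The elements of $\Sigma(\kappa(\eta_i))$ are realized by Proposition~\ref{lifting}.

Let $\ell\in\LL$. There are a closed point $P_0\in X$ and a tower of simple extensions
\[
\kappa(P_0)=\ell_0\subseteq\ell_1\subseteq\dots\subseteq\ell_n=\ell.
\]
Blow up $P_0$. The exceptional divisor $\PP^1_{\ell_0}$ has a closed point $P_1$ with residue field $\ell_1$, which we blow up in turn. Continuing in this way, we reach a vertical valuation with residue field $\ell(t)$. Lemma~\ref{line} and Proposition~\ref{lifting} now realize every element of $\AU_2(\ell(t))$.
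\end{proof}

\section{Unrestricted sums of dimensions}\label{sums}

We keep Notation~\ref{fixed model} and compare $\AU(F)$ with the set
\[
B(\X)=\Delta\cup\bigcup_{i=1}^s\AU_2(\kappa(\eta_i))\cup\bigcup_{\ell\in\LL}\AU_2(\ell(t)),
\]
which contains it by Theorem~\ref{main}. A difference can only come from two universal forms that are anisotropic at a common place. The next two lemmas show that their residue forms at such a place are strongly constrained.

\begin{lemma}\label{hereditary}
Let $q$ be a universal form over a one-variable function field $E/k$. Let $a,b$ be its residue forms at a place $z$, and put $\ell=\kappa(z)$. Then $a\perp\theta b$ is isotropic over $\ell'$ for every finite extension $\ell'/\ell$ and every $\theta\in\ell'^\times$.
\end{lemma}

\begin{proof}
Extensions of odd degree do not affect isotropy \cite[Theorem~VII.2.7]{Lam}, and so neither do purely inseparable extensions. The latter also preserve universality, since each of their elements has an odd power in the base field. Replace $k$, $E$, and $\ell'$ by their composita with the perfect closure of $k$. The place $z$ extends with odd ramification index and purely inseparable residue extension, so the residue forms become $a$ and a scalar multiple of $b$. We may therefore assume that $k$ is perfect.

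Write $q\simeq\tilde a\perp x\tilde b$, where $x$ is a uniformizer at $z$ and $\tilde a,\tilde b$ have unit entries. Then $E_z=\ell(\!(x)\!)$ as a $k$-algebra. Embed this field in $\ell'(\!(y)\!)$ by $x\mapsto\theta y^2$. For each entry $u$ of $\tilde a$ or $\tilde b$, with residue $\bar u\in\ell$, the element $u/\bar u$ has a square root in $\ell'(\!(y)\!)$. Let $E'$ be the subfield generated by $E$, $\ell'$, $y$, and these square roots. Then $E'/E$ is finite, $q\simeq a\perp\theta b$ over $E'$, and the $y$-adic valuation is a place $z'$ of $E'/\ell'$ of degree one.

By Lemma~\ref{good places}, only finitely many places of $E'$ lie over $S(q)$. Choose $h\in E'$ with valuation $1$ at $z'$ and valuation $0$ at all other places over $S(q)$. The divisor of $h$ has degree zero, so its support contains a place $w\ne z'$ of odd degree over $\ell'$. This place does not lie over $S(q)$. Hence $a\perp\theta b$ is isotropic over $E'_w$. It is then isotropic over $\kappa(w)$, and therefore over $\ell'$.
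\end{proof}

When $k$ has enough constants, one can also take $\theta$ to be a variable.

\begin{lemma}\label{complex}
In the situation of Lemma~\ref{hereditary}, suppose that $k$ is finitely generated over an algebraically closed field $k_0$ of infinite transcendence degree over its prime field. Then $a\perp tb$ is universal over $\ell(t)$.
\end{lemma}

\begin{proof}
Write $q\simeq\tilde a\perp x\tilde b$ as before. It suffices to show that $a\perp tb$ represents each non-zero polynomial $g\in\ell[t]$. Lift $g$ to a polynomial $G$ over the valuation ring of $z$.

This valuation ring is essentially of finite type over $k_0$. So there is a smooth affine $k_0$-variety $V$ with function field $E$ on which $x$ is regular and cuts out a smooth integral divisor $D$ defining $z$. After shrinking $V$, the entries of $\tilde a$ and $\tilde b$ are units on $V$ and the coefficients of $G$ are regular. All of these data descend to an algebraically closed subfield $k_1\subset k_0$ of finite transcendence degree. We write $V_1$ and $D_1$ for the descended varieties and put $\ell_1=k_1(D_1)\subseteq\ell$.

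Choose $\varepsilon\in k_0\setminus k_1$. It is transcendental over $k_1(V_1)$, so $G(x/\varepsilon^2)\ne0$. Since $q$ is universal, the form
\[
\Phi=\tilde a\perp(x/\varepsilon^2)\tilde b\perp\langle-G(x/\varepsilon^2)\rangle
\]
is isotropic over $E$. Let $k_2$ be the algebraic closure of $k_1(\varepsilon)$ in $k_0$. There is an isotropic vector with coordinates in $k_1[V_1]\otimes_{k_1}A$, for some finitely generated $k_2$-subalgebra $A\subset k_0$. By the Nullstellensatz, some $k_2$-homomorphism $A\to k_2$ keeps this vector non-zero. Hence $\Phi$ is isotropic over $k_1(C\times V_1)$, where $C$ is a smooth projective $k_1$-curve whose function field is a finite extension of $k_1(\varepsilon)$.

Let $o\in C(k_1)$ be a zero of $\varepsilon$, of order $e$, and let $\delta$ be a uniformizer at $o$. The local ring of $C\times V_1$ at the generic point of $\{o\}\times D_1$ is regular, with parameters $\delta,x$ and residue field $\ell_1$. Let $w$ be the monomial valuation on this ring with $w(\delta)=1$ and $w(x)=2e$. Its residue field is the rational function field $\ell_1(t)$, where $t$ is the residue of $x/\varepsilon^2$. The entries of $\Phi$ are units at $w$, and the reduction of $\Phi$ is $a\perp tb\perp\langle-g\rangle$. This form is therefore isotropic over $\ell_1(t)$, and so over $\ell(t)$.
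\end{proof}

\begin{theorem}\label{full sums}
Any element of $B(\X)\setminus\AU(F)$ is at least $10$ and is a sum of four elements of $\AU(\ell)$ for some $\ell\in\LL$. Moreover, $\AU(F)=B(\X)$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item Each $\kappa(\eta_i)$ is a rational function field over a finite extension of $k$.
\item The field $k$ is complete discretely valued, of residue characteristic $\ne2$.
\item The field $k$ is finitely generated over an algebraically closed field of infinite transcendence degree over its prime field, such as $\C$.
\item There is an integer $N$ with $m(\ell)=u(\ell)=N$ for all finite extensions $\ell/k$. This includes non-archimedean local fields, global function fields, and all fields with $m_s(k)=u_s(k)<\infty$.
\item The field $k$ is a number field.
\item We have $\AU(\ell)\subseteq\{1,2\}$ for all finite extensions $\ell/k$. This includes real closed fields.
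\end{enumerate}
\end{theorem}

\begin{proof}
In cases (a) and (b) we have $\Sigma(\kappa(\eta_i))=\AU_2(\kappa(\eta_i))$ for all $i$. For (a) this is Lemma~\ref{line}. For (b) it follows from the last assertion of Theorem~\ref{main}, applied to the semi-global field $\kappa(\eta_i)$ over $k$.

For the other claims, suppose that $r\in B(\X)\setminus\AU(F)$. By Theorem~\ref{main}, $r=\dim q_1+\dim q_2$ for anisotropic universal forms $q_1,q_2$ over some $\kappa(\eta_i)$, and there is a place $z\in S(q_1)\cap S(q_2)$. Put $\ell=\kappa(z)$. Since $X$ is proper, $\ell$ and all its finite extensions belong to $\LL$. So Theorem~\ref{main} gives
\begin{equation}\label{excluded}
r\notin\AU_2(\ell'(t))\quad\text{for every finite extension }\ell'/\ell.
\end{equation}
Let $a_j,b_j$ be the residue forms of $q_j$ at $z$. By Lemma~\ref{residues}, all four are anisotropic and universal over $\ell$. Thus $r$ is a sum of four elements of $\AU(\ell)$.

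Suppose that $r\le9$. If $1\in\AU(\ell)$, then $\ell$ is quadratically closed and $\AU(\ell)=\{1\}$. Also $3\notin\AU(\ell)$, because a ternary form that represents the negative of its determinant is isotropic. So the four residue forms all have dimension $1$, or they all have dimension $2$.

In the first case $r=4$ and $a_1\simeq b_1\simeq\langle1\rangle$. We put $\ell'=\ell$ and $\rho=\langle1\rangle$. In the second case $r=8$, and $a_1\simeq\langle1,-f\rangle$ and $b_1\simeq\langle1,-g\rangle$ for non-squares $f,g\in\ell$. We put $\ell'=\ell(\sqrt{fg})$ and $\rho=\langle1,-f\rangle$. In either case $\rho$ is an anisotropic Pfister form over $\ell'$ of dimension $r/4$, and $a_1\simeq b_1\simeq\rho$ over $\ell'$.

By Lemma~\ref{hereditary}, $\rho\perp-\theta\rho$ is isotropic for every non-zero element $\theta$ of a finite extension of $\ell'$. Since the non-zero values of $\rho$ form a group, $\rho$ represents $\theta$ over that extension. Lemma~\ref{pfister} now gives $r/2\in\AU(\ell'(t))$, contradicting \eqref{excluded}. Hence $r\ge10$. This proves the first assertion, and (f) follows from it.

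In case (c), the forms $a_j\perp tb_j$ over $\ell(t)$ are anisotropic by Springer's Theorem and universal by Lemma~\ref{complex}. This contradicts \eqref{excluded}.

In case (d) we have $r=4N$. Let $\rho$ be an anisotropic Pfister form over $\ell$ of maximal dimension. Every form $\rho\otimes\langle1,-\theta\rangle$ over $\ell$ is isotropic, so $\rho$ is universal and $\dim\rho=N$. All finite extensions of $\ell$ have $u$-invariant $N$, so $\rho$ is universal over each of them. By Lemma~\ref{pfister}, $2N\in\AU(\ell(t))$, contradicting \eqref{excluded}.

In case (e), the Hasse--Minkowski Theorem shows that an anisotropic universal form over $\ell$ is anisotropic and universal over some completion. That completion must be non-archimedean, so the form has dimension $4$. Thus $r=16$. Let $\rho$ be the norm form of a quaternion division algebra over $\ell$ that splits at all real places. By Hasse--Minkowski again, $\rho$ is universal over every finite extension of $\ell$. So $8\in\AU(\ell(t))$ by Lemma~\ref{pfister}, contradicting \eqref{excluded}.
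\end{proof}

\begin{cor}\label{m formula}
Let $\mu$ be the least of the numbers $m(\kappa(\eta_i))$ for $1\le i\le s$ and $m(\ell(t))$ for $\ell\in\LL$. If the reduction graph of $\X$ is a tree, then $m(F)\ge2\mu$, with equality if $\mu\le4$ or if one of the conditions (a)--(f) of Theorem~\ref{full sums} holds. Consequently, every semi-global field $F$ of residue characteristic $\ne2$ satisfies $m(F)\in\{2,4,8\}$ or $m(F)\ge12$.
\end{cor}

\begin{proof}
If the graph is a tree, then $\inf B(\X)=2\mu$, so the first statement follows from Theorem~\ref{full sums}. If it is not a tree, then $m(F)=2$. For the last statement, note that $\mu\ge2$ by Lemma~\ref{good places}, and that no field has $m$-invariant $3$ or $5$ \cite[1.1a)]{GVG}.
\end{proof}

\begin{remark}
Formula \eqref{old} is a special case of Theorem~\ref{full sums}(d). Indeed, suppose that $m_s(k)=u_s(k)=N<\infty$. Then $\AU(\ell(t))=\{2N\}$ for all finite extensions $\ell/k$. Also $u(\kappa(\eta_1))\le2N$ by definition, and Springer's Theorem at any place gives equality. So $\AU_2(\ell(t))=\{4N\}$ is already contained in $\AU_2(\kappa(\eta_1))$.
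\end{remark}

\begin{example}
Let $k$ be real closed. By a theorem of Witt (see \cite[Theorem~1.2]{BGG}), totally indefinite forms of dimension $\ge3$ over a one-variable function field $E/k$ are isotropic. Universal forms are totally indefinite, so $\AU(E)\subseteq\{2\}$, with equality for $E=k(\sqrt{-1})(t)$. Hence $\AU(F)=\Delta\cup\{4\}$.
\end{example}

We next show that the terms indexed by $\LL$ are needed in general. The field $k$ below is a union of function fields of generic splitting varieties, in the manner of Merkurjev's construction (see \cite[Chapter~XIII]{Lam}).

\begin{prop}\label{counterexample}
There are a field $k$ of characteristic $0$ and a regular model $\X$ of a conic over $k(\!(\pi)\!)$, with function field $F$, such that the right side of \eqref{old} is empty and $8\in\AU(F)$.
\end{prop}

\begin{proof}
Fix a non-square $d\in\Q$. We define fields $\Q=k_0\subset k_1\subset\cdots$ in which $d$ remains a non-square. Given $k_n$, consider all pairs $(\ell,\theta)$, where $\ell$ is a finite extension of $k_n$ in a fixed algebraic closure and $\theta\in\ell^\times$. Let $W_{\ell,\theta}$ be the Weil restriction from $\ell$ to $k_n$ of the affine conic $x^2-dy^2=\theta$.

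Over $k_n(\sqrt d)$, the coordinate $x+\sqrt d\,y$ identifies $W_{\ell,\theta}$ with the variety of units of the algebra $\ell\otimes_{k_n}k_n(\sqrt d)$. This is a non-empty open subset of an affine space. In particular, $W_{\ell,\theta}$ is geometrically integral. Let $k_{n+1}$ be the fraction field of the tensor product over $k_n$ of all the function fields $k_n(W_{\ell,\theta})$. Then $d$ is not a square in $k_{n+1}$, and $k_{n+1}(\sqrt d)$ is a non-trivial purely transcendental extension of $k_n(\sqrt d)$. Put $k=\bigcup_nk_n$ and $k'=k(\sqrt d)$.

A finite extension of $k$, together with a non-zero element of it, is defined over some $k_n$. So by construction the anisotropic form $\langle1,-d\rangle$ is universal over every finite extension of $k$. Lemma~\ref{pfister} gives $4\in\AU(k(t))$.

On the other hand, $k'(t)$ is a rational function field in infinitely many variables over $\Q(\sqrt d)$. An anisotropic form $q$ over this field involves only finitely many of the variables. If $w$ is another variable, then $q\perp\langle-w\rangle$ is anisotropic by Springer's Theorem. Hence $\AU(k'(t))=\varnothing$.

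Let $T=k[\![\pi]\!]$, and let $\X\subset\PP^2_T$ be given by
\[
x^2-dy^2=\pi z^2.
\]
This scheme is smooth over $T$ away from the point $P=(0:0:1)$ of its closed fiber $X$, and $\widehat R_P=k[\![x,y]\!]$. So $\X$ is regular. The curve $X$ is integral, with function field $k'(t)$. It has just one branch at each closed point, because $x^2-dy^2$ is irreducible in $k[\![x,y]\!]$. Thus the reduction graph is a tree, and the right side of \eqref{old} is $\AU_2(k'(t))=\varnothing$. But $P\in X(k)$, so Theorem~\ref{main} gives $8\in\AU_2(k(t))\subseteq\AU(F)$.
\end{proof}

\begin{remark}\label{open}
Theorem~\ref{main} is unconditional, but we have neither proved nor disproved that $\AU(F)=B(\X)$ for every $k$. The first undecided dimension is $10$. The proof of Theorem~\ref{full sums}(c) shows that the equality holds for any $k$ over which the conclusion of Lemma~\ref{complex} is valid.
\end{remark}

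\section{Rational function fields and the strong $m$-invariant}\label{strong}

For the projective line, Theorem~\ref{main} involves no disjointness condition.

\begin{cor}\label{rational}
Let $K$ be a complete discretely valued field with residue field $k$ of characteristic $\ne2$. Then
\[
\AU(K(x))=\bigcup_\ell\AU_2(\ell(t))\qquad\text{and}\qquad m(K(x))=2\min_\ell m(\ell(t)),
\]
where $\ell$ runs through all finite extensions of $k$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to $\PP^1_T$. Here $\Delta=\varnothing$, every finite extension of $k$ lies in $\LL$, and $\Sigma(k(t))\subseteq\AU_2(k(t))$.
\end{proof}

\begin{defin}
For a field $k$, let $\mu_0(k)=\min_\ell m(\ell)$ and $\mu_1(k)=\min_\ell m(\ell(t))$, where $\ell$ runs through the finite extensions of $k$. We put
\[
\widetilde m_s(k)=\min\{\mu_0(k),\tfrac12\mu_1(k)\}\in\tfrac12\mathbb N\cup\{\infty\}.
\]
Thus $m_s(k)=\lfloor\widetilde m_s(k)\rfloor$.
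\end{defin}

The inequality $m_s(K)\ge2m_s(k)$ holds for all $k$ by \cite[Proposition~4.11]{Cas23}. In that paper the opposite inequality comes from comparison with $u_s$. Corollary~\ref{rational} gives the exact value directly.

\begin{theorem}\label{strong m}
Let $K$ be a complete discretely valued field with residue field $k$ of characteristic $\ne2$. Then $\mu_j(K)=2\mu_j(k)$ for $j=0,1$, and
\[
m_s(K)=\widetilde m_s(K)=2\widetilde m_s(k).
\]
\end{theorem}

\begin{proof}
A finite extension $K'/K$ is complete discretely valued, and its residue field $k'$ is finite over $k$. Every finite extension of $k$ arises in this way, as one sees by lifting minimal polynomials along a tower of simple extensions. Lemma~\ref{residues}(b) gives $m(K')=2m(k')$, so $\mu_0(K)=2\mu_0(k)$.

By Corollary~\ref{rational},
\[
m(K'(x))=2\mu_1(k')\ge2\mu_1(k)=m(K(x)).
\]
So $\mu_1(K)=2\mu_1(k)$. It follows that $\widetilde m_s(K)=2\widetilde m_s(k)$. This number is an integer or $\infty$, so it equals $m_s(K)$.
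\end{proof}

\section{Curves over $n$-local fields}\label{higher}

Let $K=K_n$ be an \emph{$n$-local field} over a field $K_0$. This means that there are fields $K_{n-1},\dots,K_1$ such that each $K_j$ with $1\le j\le n$ is complete discretely valued with residue field $K_{j-1}$. The following is a recursive form of \cite[Definitions~6.1 and~6.3]{Cas23}.

\begin{defin}
Let $F$ be a one-variable function field over $K$. Choose a regular model of $F$, and let $\eta_1,\dots,\eta_s$ be the generic points of its closed fiber. If the reduction graph is not a tree, put $\layer(F)=1$. If it is a tree and $n=1$, put $\layer(F)=\infty$. If it is a tree and $n\ge2$, put
\[
\layer(F)=1+\min_i\layer(\kappa(\eta_i)),
\]
where each $\kappa(\eta_i)$ is viewed as a one-variable function field over $K_{n-1}$.
\end{defin}

Thus $\layer(F)\in\{1,\dots,n,\infty\}$, and a priori it depends on the models chosen at each stage. Its independence of these choices is shown in \cite[Proposition~6.5]{Cas23} when $m_s(K_0)=u_s(K_0)<\infty$. The formula $m(F)=2^{\layer(F)}$ is shown in \cite[Proposition~6.13]{Cas23} when, in addition, $m(E)=u(E)$ for all one-variable function fields $E/K_0$. Neither assumption is needed.

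\begin{prop}\label{layers}
Let $K$ be an $n$-local field over any field $K_0$ of characteristic $\ne2$, and let $F$ be a one-variable function field over $K$. For any choice of models, $m(F)=2^{\layer(F)}$ if $\layer(F)$ is finite, and $m(F)\ge2^{n+1}$ otherwise. In particular, $\layer(F)$ does not depend on the choice of models.
\end{prop}

\begin{proof}
We use induction on $n$, for all $K_0$ at once. By Theorem~\ref{main} and Lemma~\ref{good places}, $m(F)=2$ if the reduction graph is not a tree, and $m(F)\ge4$ if it is. So we may assume that $n\ge2$ and that the graph is a tree.

The residue field $K_{n-1}$ satisfies condition (b) of Theorem~\ref{full sums}. Hence $m(F)=2\mu$, in the notation of Corollary~\ref{m formula}. Each $\ell\in\LL$ is an $(n-1)$-local field over a finite extension of $K_0$. If we use projective lines as models at every stage, then $\ell(t)$ has layer $\infty$. So $m(\ell(t))\ge2^n$ by induction.

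If $\layer(F)=\infty$, then induction also gives $m(\kappa(\eta_i))\ge2^n$ for all $i$, and so $m(F)\ge2^{n+1}$. If $\layer(F)=j\le n$, then induction gives $\min_im(\kappa(\eta_i))=2^{j-1}<2^n$, and so $m(F)=2^j$. In either case $m(F)$ determines $\layer(F)$, which proves the last assertion.
\end{proof}

\end{document}
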